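# Kinetics of information scrambling in correlated metals beyond the partial-wave truncation: exact butterfly velocity and a sharp bound on diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the butterfly velocity $v_B$ of a disordered interacting metal from the nonlinear interworld kinetic equation, keeping its full dependence on direction and energy. We prove that a local perturbation scrambles a linearly growing convex region, and that $v_B$ obeys a variational principle. The two-field theory of Aron, Brunet and Mitra corresponds to two trial functions and gives only a lower bound. We find a necessary and sufficient condition for the front to travel at the light-cone velocity. For the collision integral generated by superconducting fluctuations it fails at every disorder strength, so the shock-wave phase does not survive the removal of the truncation. For isotropic degenerate metals in $d=2,3$ we prove $v_B^2\le 4D_{\rm el}\lambda_L$ at all disorder strengths, where $D_{\rm el}$ is the elastic diffusion constant and $\lambda_L$ the Lyapunov exponent. The constant 4 is optimal. Without disorder, $v_B\ge(\sqrt3/2)\,v_{\rm F}$ in $d=2$ and $v_B\ge0.77\,v_{\rm F}$ in $d=3$, independently of the interaction.

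---

Scrambling in an extended system is characterized by a growth rate $\lambda_L$ and a velocity $v_B$. Holography suggests that together they bound diffusion from below, $D\gtrsim v_B^2/\lambda_L$ [1]. In metals, this proposal can be examined with the kinetic equation for out-of-time-ordered correlators introduced by Aleiner, Faoro and Ioffe [2]. Its linearization is related to the ladder summations of Refs. [3–5].

Aron, Brunet and Mitra derived this equation for electrons coupled to superconducting fluctuations and impurities [6,7]. They restricted it to the Fermi surface and kept two angular harmonics. In the resulting theory the light cone expands at $v_{\rm F}/\sqrt d$. A shock wave rides on it until the disorder strength reaches $\kappa^*=1+\gamma$, where $\gamma$ is a parameter of the collision term. Beyond $\kappa^*$ it is replaced by a slower Fisher–Kolmogorov–Petrovsky–Piskunov (FKPP) front. The velocity of that front was obtained from a linear analysis and confirmed numerically.

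Related transitions are known in population dynamics, for a relaxation-time collision operator. Bouin, Calvez and Nadin studied them and bounded the front speed in one dimension [8]. Henderson and Souganidis showed that, with velocities on a sphere, the transition occurs only in $d=1$ [9]. Bouin and Caillerie treated general velocity distributions and left general collision operators open [10]; see Ref. [11] for operators with a principal eigenvector. These works do not cover the collision integral of a metal, which is cubic, couples energies and angles, and need not have such an eigenvector.

In this Letter we treat that collision integral with neither the truncation nor the restriction to the Fermi surface. We prove an exact formula for $v_B$, decide when a disorder-driven transition exists, and turn the asymptotic relation of Ref. [7] between chaos and diffusion into a two-sided inequality. The proofs are in the Appendices.

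***Model.*** Quasiparticle states $s$ form a standard Borel space $S$ with a probability measure $m$, whose average we denote by $\langle\cdot\rangle$. Each state has an energy $E(s)$ and a velocity $\mathbf v(s)$. Let $f(t,\mathbf x,s)$ be the interworld distribution divided by its correlated-world value. It obeys

$$
\partial_tf+\mathbf v\cdot\nabla f=\int W(s;ds_1ds_2ds_3)\,(f_1f_2f_3-f)+\kappa\,(\Pi f-f). \tag{1}
$$

Here $f_i=f(t,\mathbf x,s_i)$, the kernel $W$ is nonnegative, and $\Pi$ is the average at fixed energy. The inelastic rate is $\Gamma(s)=W(s;S^3)$. We measure time in units of $\tau_{\rm sc}=1/\langle\Gamma\rangle$, so that $\kappa=\tau_{\rm sc}/\tau_{\rm el}$, with $\tau_{\rm el}$ the elastic time.

For the model of Ref. [7], $s=\mathbf k$ runs over an energy shell of a parabolic band in $d\ge2$. With $c=\cosh(E/2T)$, Appendix A gives $m\propto d\mathbf k/c^2$ and

$$
W\propto|D^R|^2\,\frac{c}{c_1c_2c_3}\,\delta(\mathbf k+\mathbf k_3-\mathbf k_1-\mathbf k_2)\,\delta(E+E_3-E_1-E_2)\,d\mathbf k_1d\mathbf k_2d\mathbf k_3 . \tag{2}
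$$

The Cooperon propagator $D^R$ is evaluated at $(E+E_3,\mathbf k+\mathbf k_3)$.

Define $Kg(s)=\int W\,(g_1+g_2+g_3)$. We assume the following, all of which hold for Eq. (2).

- **(A1)** $0<\Gamma_-\le\Gamma\le\Gamma_+<\infty$ and $\bar v:=\sup|\mathbf v|<\infty$.
- **(A2)** $K$ is symmetric on $L^2(m)$. It is also irreducible: for every $s$ and every set $A$ with $m(A)>0$, some power has $K^j(s,A)>0$.
- **(A3)** An inversion of $S$ preserves $m$ and $E$ and reverses $\mathbf v$, and $\langle(\mathbf v\cdot\mathbf n)^2\rangle>0$ for every unit vector $\mathbf n$.

The initial condition is $f=1-\delta\phi_0(\mathbf x)$, where $0\le\delta\phi_0\le1$ is continuous, compactly supported and not identically zero. We follow $\phi=\langle f\rangle$.

The two-field theory fits into this setting. Take $S$ to be the Fermi sphere, with $\mathbf v=v_{\rm F}\mathbf u$ and $\Gamma=1$, and choose

$$
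\int Wf_1f_2f_3=\langle f\rangle^2\big[\gamma f+(1-\gamma)\langle f\rangle\big],\qquad K=\gamma+(3-\gamma)\Pi, \tag{3}
$$

with $0\le\gamma\le1$. Inserting $f=\phi+\mathbf u\cdot\boldsymbol\phi_1$ and projecting gives Eqs. (4) of Ref. [7]. For $d=1$ the projection is exact.

***Butterfly cone.*** A small perturbation proportional to $e^{-\boldsymbol\mu\cdot\mathbf x}$ evolves with the bounded self-adjoint operator

$$
H(\boldsymbol\mu)=K-\Gamma+\kappa(\Pi-1)+\boldsymbol\mu\cdot\mathbf v . \tag{4}
$$

Let $\lambda(\boldsymbol\mu)$ be the top of its spectrum. The Lyapunov exponent is $\lambda_L=\lambda(0)$. Define

$$
\mathcal B=\{\mathbf w:\ \boldsymbol\mu\cdot\mathbf w\le\lambda(\boldsymbol\mu)\ \text{ for all }\boldsymbol\mu\}.
$$

**Theorem 1.** *The set $\mathcal B$ is compact and convex, with the origin in its interior. As $t\to\infty$:*

- *$\phi\to0$ uniformly for $\mathbf x/t$ in any compact subset of the interior of $\mathcal B$;*
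- *$\phi\to1$ exponentially fast for $\mathbf x/t$ in any closed set disjoint from $\mathcal B$.*

*The butterfly velocity $v_B(\mathbf n):=\max_{\mathbf w\in\mathcal B}\mathbf w\cdot\mathbf n$ equals*

$$
v_B(\mathbf n)=\inf_{\mu>0}\frac{\lambda(\mu\mathbf n)}{\mu}
=\sup\big\{\langle g,\mathbf v\cdot\mathbf n\,g\rangle:\ \|g\|=1,\ \langle g,H(0)g\rangle\ge0\big\}. \tag{5}
$$

Thus $v_B$ is the largest mean velocity of a trial state that does not decay. A formula of the same type is known for FKPP fronts in strong flows [12].

Every partial-wave truncation restricts the supremum and so gives a lower bound. Consider an isotropic kernel on the Fermi sphere, and let $\gamma\le1$ be the eigenvalue of $K$ on the first harmonic. For $g=\alpha+\beta\sqrt d\,\mathbf u\cdot\mathbf n$, the constraint reads $\beta^2\le x:=2/(3+\kappa-\gamma)$. Maximizing $2\alpha\beta\,v_{\rm F}/\sqrt d$ gives

$$
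v_B\ge\frac{v_{\rm F}}{\sqrt d}\,\mathcal V_1(x),\qquad
\mathcal V_1(x)=\begin{cases}2\sqrt{x(1-x)},&x\le1/2,\\ 1,&x\ge1/2.\end{cases} \tag{6}
$$

The right-hand side is the entire velocity curve of Ref. [7], including the plateau for $\kappa\le1+\gamma$. In $d=1$ the trial space is complete, so Theorem 1 proves that curve for the two-field equations. In $d\ge2$, the plateau is the largest velocity that two harmonics can represent.

***Fate of the shock wave.*** The light-cone velocity of Eq. (1) is $v_{\rm lc}(\mathbf n)=\operatorname{ess\,sup}\mathbf v\cdot\mathbf n$. On the Fermi sphere it equals $v_{\rm F}$. Let $S_\varepsilon=\{\mathbf v\cdot\mathbf n>v_{\rm lc}-\varepsilon\}$. The growth rate of the fastest states, taken by themselves, is

$$
\Lambda(\mathbf n)=\lim_{\varepsilon\downarrow0}\ \sup\big\{\langle g,H(0)g\rangle:\ \|g\|=1,\ g=0\text{ outside }S_\varepsilon\big\}.
$$

**Theorem 2.**

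*(a) $v_B(\mathbf n)=v_{\rm lc}(\mathbf n)$ if and only if $\Lambda(\mathbf n)\ge0$.*

*(b) At fixed $W$, $v_B(\mathbf n)$ is Lipschitz and nonincreasing in $\kappa$. It decreases strictly wherever it is below $v_{\rm lc}(\mathbf n)$.*

*(c) For the kernel (2), $\Lambda\le-\kappa-\Gamma_-$. Hence $v_B$ is below $v_{\rm lc}$ and strictly decreasing for all $\kappa\ge0$.*

*(d) On the Fermi sphere in $d=2,3$, let $\Gamma=1$ and $K=a+bP+K_c$. Here $Pg(\mathbf u)=g(-\mathbf u)$, $0\le a\le1$, $b\ge0$, and $K_c$ is a compact operator with nonnegative kernel. Then $v_B$ is real-analytic in $\kappa>0$.*

Part (a) identifies the origin of the transition. Take $K=\gamma+(3-\gamma)\Pi$ on a Fermi surface of any shape, and let $p=m\{\mathbf v\cdot\mathbf n=v_{\rm lc}\}$. Then $\Lambda=\gamma-1-\kappa+(3-\gamma+\kappa)p$, so the front travels at $v_{\rm lc}$ exactly when

$$
\kappa\le\kappa^*=\gamma-1+\frac{2p}{1-p}. \tag{7}
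$$

The threshold $1+\gamma$ of Ref. [7] is the case $p=1/2$, that of a Fermi surface made of two points. A sphere has $p=0$. Within this family, a transition at positive disorder requires either a sufficiently large flat facet or strong exactly forward scattering ($\gamma>1$).

Facets also control discontinuities. In any planar wave traveling at velocity $w$, a jump of $\phi$ is at most $m\{\mathbf v\cdot\mathbf n=w\}$ (Appendix C). On a spherical Fermi surface in $d\ge2$, traveling profiles are therefore continuous.

***Diffusive and clean regimes.*** Now let the metal be isotropic, with $d=2$ or $3$ and $v_-\le|\mathbf v|\le v_+$. Both speeds tend to $v_{\rm F}$ when the shell is thin compared with the Fermi energy. In this case $\lambda_L$ is independent of $\kappa$. Let $\Delta\ge0$ be the gap between $\lambda_L$ and the top of the spectrum of $K-\Gamma$ on the anisotropic harmonics.

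Set $\mathcal V_d(x)=1$ for $x\ge1$. For $x<1$, set

$$
\mathcal V_2(x)=\sqrt{x(2-x)},\qquad
\mathcal V_3(x)=\coth y-\frac{y}{\sinh^2y}\quad\text{with}\quad x=1-\frac{y^2}{\sinh^2y}. \tag{8}
$$

The lower bounds below use the operator inequality $K+\Gamma\ge0$. It holds for Eq. (3). It also holds for every two-body collision integral with the symmetries of Eq. (2) (Appendix A).

**Theorem 3.** *For every such isotropic kernel and every $\kappa\ge0$,*

$$
v_-\max\left\{\mathcal V_d\Big(\frac2{\kappa+4}\Big),\ \mathcal V_d\Big(\frac{\lambda_L}{\kappa+\lambda_L+2\Gamma_+}\Big)\right\}\le v_B\le v_+\,\mathcal V_d\Big(\frac{\lambda_L}{\kappa+\Delta}\Big). \tag{9}
$$

*In particular, for $\kappa>0$, in the original units and with $D_{\rm el}=v_+^2\tau_{\rm el}/d$,*

$$
\frac{(v_-/v_+)^2}{1+8\,\Gamma_+\tau_{\rm el}}\ \le\ \frac{v_B^2}{4D_{\rm el}\lambda_L}\ \le\ 1. \tag{10}
$$

Equation (10) is a bound of the form proposed in Ref. [1], valid from the ballistic to the diffusive regime. For $v_-=v_+$ it is saturated as $\tau_{\rm el}\to0$, so the constant 4 cannot be lowered. That limit reproduces $v^2/\lambda_{\rm FKPP}=2D_{\rm el}$ of Ref. [7], where $\lambda_{\rm FKPP}\to2\lambda_L$.

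At $\kappa=0$, the first lower bound in Eq. (9) contains no information about the interaction:

$$
v_B\ge\frac{\sqrt3}{2}\,v_-\quad(d=2),\qquad v_B\ge\mathcal V_3(\tfrac12)\,v_-\approx0.77\,v_-\quad(d=3). \tag{11}
$$

A clean degenerate metal thus scrambles faster than the two-field light cone $v_{\rm F}/\sqrt d$.

***Solvable kernels.*** For the kernel (3), the upper bound in Eq. (9) is attained:

$$
v_B=v_{\rm F}\,\mathcal V_d\Big(\frac2{3+\kappa-\gamma}\Big). \tag{12}
$$

The linearized problem is of relaxation-time form here, so Eq. (12) is the speed of Refs. [9,10] in different variables. In $d=2$ at $\kappa=1+\gamma$, it gives $(\sqrt3/2)\,v_{\rm F}$ and is analytic, whereas the truncation gives $v_{\rm F}/\sqrt2$ and a transition.

Near the superconducting transition, Eq. (2) favors small pair momentum, $\mathbf k_3\simeq-\mathbf k$ and $\mathbf k_2\simeq-\mathbf k_1$. Setting the pair momentum to zero on the Fermi sphere gives the gain term $f(-\mathbf u)\langle f(\mathbf u')f(-\mathbf u')\rangle$, so that $K=P+2\Pi$. This kernel has $\gamma=-1$. References [6,7] use $\gamma=+1$ at criticality. We do not recover that sign, and Theorem 2(d) covers both.

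For this backscattering kernel,

$$
\frac{v_B}{v_{\rm F}}=\min_{0<z<1}\frac{A-\kappa}{z\sqrt{A(A+2)}},\qquad A=(2+\kappa)\,I_d(z), \tag{13}
$$

with $I_2=(1-z^2)^{-1/2}$ and $I_3=z^{-1}\operatorname{artanh}z$. In the clean two-dimensional case, $v_B=\sqrt{27/32}\;v_{\rm F}$.

***Discussion.*** Reference [7] asked whether corrections to the gradient approximation could smooth the shock. On a spherical Fermi surface they are not needed, because restoring the angular harmonics already removes it. The transition remains a real possibility when the Fermi surface has flat sheets, and Theorem 2(a) locates it.

Our theorems concern Eq. (1). They retain the gradient and quasiparticle approximations, an energy cutoff, and an elastic rate that is constant across the shell. As in Ref. [7], $W$ and $\kappa$ are treated as independent parameters, although disorder renormalizes $W$. This matters for Theorem 2(b,d) and for the monotonicity in 2(c). The other statements hold at each value of the renormalized parameters. We have determined the front position to leading order in time, and have not addressed the convergence of its profile.

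---

## Appendix A: Kinetic equation without the partial-wave ansatz

### 1. Reduction to Eq. (1)

On shell, the inelastic collision integral in Appendix A of Ref. [7] is

$$
I_{\alpha\beta}=-\int dw\,\big[C\,F_{\alpha\beta}(\mathbf k)+F_{\alpha\beta}(\mathbf k_1)F_{\alpha\beta}(\mathbf k_2)F_{\beta\alpha}(\mathbf k_3)\big].
$$

The positive measure $dw$ is proportional to $|D^R|^2$ times the two delta functions of Eq. (2). With $\omega=E+E_3=E_1+E_2$,

$$
C=\Big[\tanh\frac{E_1}{2T}+\tanh\frac{E_2}{2T}\Big]\Big[\coth\frac{\omega}{2T}-\tanh\frac{E_3}{2T}\Big]=\frac{c}{c_1c_2c_3}.
$$

The correlated-world solution is $F^{\rm corr}_{du}=e^{E/2T}/c$ and $F^{\rm corr}_{ud}=-e^{-E/2T}/c$. For either choice of $\alpha\beta$, energy conservation gives

$$
F^{\rm corr}_{\alpha\beta}(\mathbf k_1)F^{\rm corr}_{\alpha\beta}(\mathbf k_2)F^{\rm corr}_{\beta\alpha}(\mathbf k_3)=-C\,F^{\rm corr}_{\alpha\beta}(\mathbf k).
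$$

The two ratios $F_{\alpha\beta}/F^{\rm corr}_{\alpha\beta}$ therefore obey the same equation with their roles exchanged. They start equal, so they remain equal, and their common value $f$ satisfies Eq. (1) with $W=C\,dw$. The impurity term keeps its form because $F^{\rm corr}$ depends only on energy.

We restrict all four momenta to an open shell $|E|<E_c$, with $E_c$ below the Fermi energy. In the normal phase, $|D^R|$ is continuous, bounded and nonzero there.

### 2. Symmetry

Label the incoming state by $0$. The measure

$$
M=m(d\mathbf k)\,W\propto|D^R|^2\,\delta\,\delta\prod_{i=0}^3\frac{d\mathbf k_i}{c_i}
$$

is invariant under the permutations $(03)(12)$, $(01)(23)$ and $(02)(13)$. Each leg is exchanged with leg $0$ by one of them, so $K$ is symmetric. The same invariance gives, for real $g$,

$$
0\le\int M\,(g_0+g_1+g_2+g_3)^2=4\,\langle g,(\Gamma+K)g\rangle .
$$

This proves $K+\Gamma\ge0$.

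### 3. Regularity

At fixed $\mathbf k$ and $\mathbf k_3$, the momentum $\mathbf k_1$ lies on the sphere with diameter $[\mathbf k,\mathbf k_3]$, with weight proportional to $|\mathbf k-\mathbf k_3|^{d-2}$. The marginal of leg 3 thus has a bounded density. This density is positive for $\mathbf k_3\ne\mathbf k$, since one can take $\mathbf k_1$ near $\mathbf k$ and $\mathbf k_2$ near $\mathbf k_3$. Irreducibility follows.

The same parametrization shows that $\Gamma$ is bounded, positive and lower semicontinuous on the closed shell. This gives (A1). Assumption (A3) is clear.

At fixed $\mathbf k$ and $\mathbf k_1$, energy conservation reads $(\mathbf k-\mathbf k_1)\cdot(\mathbf k_3-\mathbf k_1)=0$. Integrating over $\mathbf k_3$ bounds the densities of legs 1 and 2 by a constant times $1/|\mathbf k-\mathbf k_1|$. This singularity is integrable for $d\ge2$, so

$$
\sup_{\mathbf k}K(\mathbf k,A)\to0\quad\text{as }m(A)\to0. \tag{14}
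$$

## Appendix B: Proof of Theorem 1

We compare Eq. (1) with a linear problem and iterate, following the classical strategy for spreading speeds [13]. Self-adjointness and a regeneration argument take the place of a principal eigenvector. Balls $B(\mathbf x,R)$ are open.

### 1. Comparison properties

With $\Omega=\Gamma_++\kappa$, Eq. (1) becomes

$$
(\partial_t+\mathbf v\cdot\nabla+\Omega)f=\int Wf_1f_2f_3+(\Gamma_+-\Gamma)f+\kappa\Pi f .
$$

For $0\le f\le1$, the right-hand side is nondecreasing and Lipschitz in $f$. It equals $0$ at $f=0$ and $\Omega$ at $f=1$. Integrating along characteristics and iterating, as done for two fields in Ref. [7], gives a unique solution with values in $[0,1]$. This solution is monotone in the initial data and depends only on the data within distance $\bar vt$.

Put $h=1-f$. For $1/3\le\theta\le1$, let $H_\theta$ and $\lambda_\theta$ be defined by Eq. (4) with $K$ replaced by $\theta K$. Let $P^\theta_t$ be the solution operator of $\partial_th+\mathbf v\cdot\nabla h=H_\theta(0)h$. It preserves positivity, since $J=\theta K+\kappa\Pi+\Gamma_+-\Gamma$ is a nonnegative kernel.

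With $\Sigma=h_1+h_2+h_3$, one has

$$
\max\{\tfrac13,\ 1-\max_ih_i\}\,\Sigma\ \le\ 1-f_1f_2f_3\ \le\ \Sigma .
$$

Iterating the Duhamel formula therefore gives

$$
P^{1/3}_th(0)\le h(t)\le P^1_th(0)\le e^{2\Gamma_+t}\sup h(0), \tag{15}
$$

$$
h(t)\ge P^\theta_th(0)\qquad\text{if }\ \sup h(0)\le(1-\theta)\,e^{-2\Gamma_+t}. \tag{16}
$$

### 2. Variational formula and exterior region

The set $\mathcal N=\{(\langle g,H(0)g\rangle,\langle g,\mathbf v\cdot\mathbf n\,g\rangle):\|g\|=1\}$ is bounded, and it is convex by the Toeplitz–Hausdorff theorem. It contains the point $(2,0)$, obtained for $g=1$. Lagrange duality then gives

$$
\sup\{y:(x,y)\in\mathcal N,\ x\ge0\}=\inf_{\alpha>0}\ \sup_{\mathcal N}\,(y+\alpha x).
$$

With $\alpha=1/\mu$, this is the second equality in Eq. (5).

The supremum in Eq. (5) is sublinear in $\mathbf n$. It is therefore the support function of $\mathcal B$, which proves the first equality. It is at most $\bar v$. It is positive, as one sees from $g\propto1+\beta\,\mathbf v\cdot\mathbf n$ with small $\beta>0$. Hence $\mathcal B$ is compact and contains the origin in its interior.

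If $\delta\phi_0$ is supported in $B(0,R_0)$, then $h(0)\le e^{|\boldsymbol\mu|R_0-\boldsymbol\mu\cdot\mathbf x}$. Equation (15) yields

$$
1-\phi\le e^{|\boldsymbol\mu|R_0-\boldsymbol\mu\cdot\mathbf x}\,\langle1,e^{tH(\boldsymbol\mu)}1\rangle\le e^{|\boldsymbol\mu|R_0-\boldsymbol\mu\cdot\mathbf x+\lambda(\boldsymbol\mu)t}.
$$

For each $\mathbf w\notin\mathcal B$, some $\boldsymbol\mu$ makes this decay exponentially when $\mathbf x/t$ is near $\mathbf w$. Since $h=0$ for $|\mathbf x|>R_0+\bar vt$, compactness gives the exterior statement.

### 3. Three properties of the linear problem

Fix $\theta$. Expanding in powers of $J$ gives

$$
P^\theta_tg(\mathbf x,s)=\int p_t(s;d\mathbf y,ds')\,g(\mathbf x-\mathbf y,s').
$$

The positive measure $p_t$ is a sum over histories $s=s_0,\dots,s_j=s'$ with weight $e^{-\Omega t}\prod_iJ(s_{i-1},ds_i)$. The holding times $t_i$ are integrated over $\sum_it_i=t$, and $\mathbf y=\sum_it_i\mathbf v(s_i)$.

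We use the small-set theorem [14]. It states that an $m$-irreducible Markov kernel $Q$ on a countably generated space admits a set $S_0$ with $m(S_0)>0$, an integer $j$ and $c_0>0$ such that $Q^j(s,\cdot)\ge c_0\,m(\cdot\cap S_0)$ for all $s\in S_0$. Apply it to $J$ normalized by its total mass, which is bounded above and below. For every $t_0>0$, we obtain $c_1\in(0,1)$ with

$$
p_{t_0}(s;\mathbb R^d,\cdot)\ge c_1\,m(\cdot\cap S_0),\qquad s\in S_0. \tag{17}
$$

Let $\chi$ be the indicator of $S_0$. Define $\nu_\sigma(d\mathbf y)=\int_{S_0}m(ds)\,p_\sigma(s;d\mathbf y,S_0)$, and let $\hat\nu_\sigma(\boldsymbol\mu)=\int e^{\boldsymbol\mu\cdot\mathbf y}\,\nu_\sigma(d\mathbf y)$.

**Regeneration.** *For $s\in S_0$ and every integer $N\ge1$,*

$$
P^\theta_{N(t_0+\sigma)}\big[1_{B(0,R)}\chi\big](\mathbf x,s)\ge c_1^N\,\nu_\sigma^{*N}\big(B(\mathbf x,R-N\bar vt_0)\big). \tag{18}
$$

Cut each history into $N$ blocks, each made of a part of duration $t_0$ followed by a part of duration $\sigma$. Keep only the histories that end every block in $S_0$. The first parts contribute at most $N\bar vt_0$ to the displacement, so they can be ignored once the ball is shrunk by that amount. Applying Eq. (17) to each first part gives Eq. (18).

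**Growth.** *For every $\boldsymbol\mu$,*

$$
\sigma^{-1}\log\hat\nu_\sigma(\boldsymbol\mu)\to\lambda_\theta(\boldsymbol\mu)\quad\text{as }\sigma\to\infty. \tag{19}
$$

Indeed, $\hat\nu_\sigma=\langle\chi,e^{\sigma H_\theta}\chi\rangle$. By the spectral theorem, the limit exists and equals some $\lambda'\le\lambda_\theta$.

By irreducibility, $\psi=e^{H_\theta}\chi$ is positive everywhere. The functions with $|g|\le C\psi$ for some $C$ are thus dense in $L^2(m)$. They satisfy

$$
\langle g,e^{\sigma H_\theta}g\rangle\le C^2\langle\chi,e^{(\sigma+2)H_\theta}\chi\rangle ,
$$

so their spectral measures are supported in $(-\infty,\lambda']$. Hence $\lambda'=\lambda_\theta$.

**Support.** *There is $\rho>0$ such that, for all $\sigma>0$, the support of $\nu_\sigma$ contains the closed ball of radius $\rho\sigma$ about the origin.*

Let $\mathbf w=\sum_i\alpha_i\mathbf w_i$ be a convex combination of points in the essential range of $\mathbf v$. By irreducibility, a set of histories of positive weight starts in $S_0$, visits in turn states with velocities close to each $\mathbf w_i$, and ends in $S_0$. Restrict the holding times at these visits to be close to $\alpha_i\sigma$, and all the others to be short. The weight remains positive, and the displacement is close to $\sigma\mathbf w$. By (A3), such points $\mathbf w$ fill a neighborhood of the origin.

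### 4. Propagation of a small perturbation

Let $\mathcal C_0$ be a compact subset of the interior of $\mathcal B$. Choose a compact convex set $\mathcal C$ in the interior of $\mathcal B$ whose own interior contains $\mathcal C_0$ and the origin.

Choose $\varepsilon>0$ so that the closure of $\mathcal C+B(0,4\varepsilon)$ is still interior to $\mathcal B$. Cover this closure by finitely many balls $B(\mathbf w_j,\varepsilon)$ centered in it.

Each function $\lambda(\boldsymbol\mu)-\boldsymbol\mu\cdot\mathbf w_j$ is continuous, positive, and grows at least linearly at infinity. Since $\lambda_\theta\ge\lambda-3(1-\theta)\Gamma_+$, we can fix $\theta<1$ such that

$$
\eta:=\min_j\ \inf_{\boldsymbol\mu}\,[\lambda_\theta(\boldsymbol\mu)-\boldsymbol\mu\cdot\mathbf w_j]>0 .
$$

The initial perturbation is bounded below on some ball $B(\mathbf x_0,2r)$. Fix $t_0=r/\bar v$ and the corresponding $c_1$.

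The functions in Eq. (19) are convex, so they converge locally uniformly. After subtracting $\boldsymbol\mu\cdot\mathbf w_j$ their limit is coercive, so their infima converge as well. We can therefore fix $\sigma$ with $\bar vt_0\le\varepsilon\sigma$ and

$$
\inf_{\boldsymbol\mu}\,[\log\hat\nu_\sigma(\boldsymbol\mu)-\sigma\boldsymbol\mu\cdot\mathbf w_j]\ge\eta\sigma/2>|\log c_1|\qquad\text{for all }j .
$$

Cramér's theorem [15] states that, for a nonzero finite measure $\nu$ of compact support and an open set $O\ni\mathbf y$,

$$
\liminf_{N\to\infty}N^{-1}\log\nu^{*N}(NO)\ge\inf_{\boldsymbol\mu}\,[\log\hat\nu(\boldsymbol\mu)-\boldsymbol\mu\cdot\mathbf y].
$$

Hence we can fix $N$ such that $c_1^N\nu_\sigma^{*N}\big(N\sigma B(\mathbf w_j,\varepsilon)\big)\ge1$ for all $j$.

Put $t_*=N(t_0+\sigma)$ and $R=3\varepsilon N\sigma$. If $\mathbf x\in t_*\mathcal C+B(0,R)$, then $\mathbf x/(N\sigma)\in\mathcal C+B(0,4\varepsilon)$. The ball $B(\mathbf x,R-N\bar vt_0)$ has radius at least $2\varepsilon N\sigma$, so it contains one of the sets $N\sigma B(\mathbf w_j,\varepsilon)$. Equation (18) now gives

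$$
P^\theta_{t_*}\big[1_{B(0,R)}\chi\big]\ge1_{t_*\mathcal C+B(0,R)}\,\chi . \tag{20}
$$

To start the iteration, take $\sigma'=R/\rho$ and $t_1=t_0+\sigma'$. The function $\mathbf x\mapsto\nu_{\sigma'}(B(\mathbf x,r))$ is lower semicontinuous. By the support property it is positive for $|\mathbf x|\le R$, so it is bounded below there.

Apply Eq. (16) to a small multiple of $1_{B(\mathbf x_0,2r)}\chi$ lying below $h(0)$, and use Eq. (18) with one block. This gives $h(t_1)\ge\delta\,1_{B(\mathbf x_0,R)}\chi$ for some $\delta>0$. Decrease $\delta$ so that $\delta\le(1-\theta)e^{-2\Gamma_+t_*}$.

Monotonicity, translation invariance and Eqs. (16) and (20) then give, by induction on $n$,

$$
h(t_1+nt_*)\ge\delta\chi\quad\text{on }\ \mathbf x_0+nt_*\mathcal C+B(0,R). \tag{21}
$$

### 5. Saturation

Let $\tilde h$ be the spatially uniform solution with $\tilde h(0)=\delta\chi$. We claim that $\langle\tilde h(t)\rangle\to1$.

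The operator $G=H_{1/3}(0)$ is a symmetric irreducible Markov generator. It conserves averages, and $e^{tG}g\to\langle g\rangle$ in $L^2(m)$. By Eq. (15), $\tilde h(t)\ge e^{(t-t')G}\tilde h(t')$ for $t\ge t'$. Thus $\langle\tilde h(t)\rangle$ is nondecreasing and tends to some $\ell>0$. Moreover,

$$
\|\tilde h(t)-e^{(t-t')G}\tilde h(t')\|_{L^1}=\langle\tilde h(t)\rangle-\langle\tilde h(t')\rangle .
$$

Letting $t\to\infty$ and then $t'\to\infty$ shows that $\tilde h(t)\to\ell$ in $L^1(m)$. Since $K$ is bounded on $L^1(m)$, Eq. (1) gives $\frac{d}{dt}\langle\tilde h\rangle\to(1-\ell)-(1-\ell)^3$. This limit must vanish, so $\ell=1$.

Finally, fix $t_2$ and write $t=t_1+nt_*+t'$ with $t_2\le t'<t_2+t_*$. For large $t$ and all $\mathbf x\in t\,\mathcal C_0$, the closed ball of radius $\bar vt'$ about $\mathbf x$ lies in the region of Eq. (21). Comparison and finite propagation give $1-\phi(t,\mathbf x)\ge\langle\tilde h(t_2)\rangle$. Letting $t_2\to\infty$ completes the proof. ∎

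## Appendix C: Proof of Theorem 2

### 1. Criterion (a)

Write

$$
\lambda(\mu\mathbf n)-\mu v_{\rm lc}=\sup_{\|g\|=1}\big\langle g,[H(0)-\mu(v_{\rm lc}-\mathbf v\cdot\mathbf n)]g\big\rangle .
$$

Trial functions supported in $S_\varepsilon$ show that this is at least $\Lambda-\mu\varepsilon$ for every $\varepsilon$. It is therefore at least $\Lambda$.

Conversely, any $g$ within 1 of the supremum satisfies $\mu\varepsilon\|g\,1_{S\setminus S_\varepsilon}\|^2\le2\|H(0)\|+1$. As $\mu\to\infty$, such a $g$ approaches unit vectors supported in $S_\varepsilon$. Hence $\lambda(\mu\mathbf n)-\mu v_{\rm lc}\to\Lambda$. By Eq. (5), $v_B<v_{\rm lc}$ exactly when $\Lambda<0$.

### 2. Dependence on disorder (b)

Since $0\le1-\Pi\le1$, $\lambda$ is nonincreasing and 1-Lipschitz in $\kappa$. Since $\lambda\ge2$, only $\mu\ge2/\bar v$ matters in Eq. (5). Thus $v_B$ is nonincreasing and $(\bar v/2)$-Lipschitz.

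Suppose that $v_B(\kappa_1)<v_{\rm lc}$. The infimum in Eq. (5) is then attained at a finite $\mu_1$. Let $\kappa_2>\kappa_1$, and let $g$ be admissible at $\kappa_2$ with $w=\langle g,\mathbf v\cdot\mathbf n\,g\rangle>0$.

Split $g$ into even and odd parts under inversion. Then $w\le2\bar v\|g_{\rm odd}\|$ and $\langle g,(1-\Pi)g\rangle\ge\|g_{\rm odd}\|^2$. Using $g$ as a trial function at $\kappa_1$ gives

$$
\mu_1v_B(\kappa_1)\ge\mu_1w+(\kappa_2-\kappa_1)\frac{w^2}{4\bar v^2}.
$$

Letting $w\to v_B(\kappa_2)>0$ proves the strict decrease.

### 3. The Cooper-channel kernel (c)

For $g$ supported in $S_\varepsilon$, symmetry of the kernels and $2|gg'|\le|g|^2+|g'|^2$ give

$$
\langle g,(K+\kappa\Pi)g\rangle\le\|g\|^2\,\sup_s\,(K+\kappa\Pi)(s,S_\varepsilon).
$$

As $\varepsilon\to0$, the set $S_\varepsilon$ lies in a shrinking cone about $\mathbf n$. The $\Pi$ term therefore tends to zero, and so does the $K$ term by Eq. (14). Hence $\Lambda\le-\kappa-\Gamma_-$.

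### 4. Analyticity (d)

Set $v_{\rm F}=1$ and $u=\mathbf u\cdot\mathbf n$. The operator $H_0=a-1-\kappa+bP+\mu u$ has spectral top $e_0=a-1-\kappa+\sqrt{b^2+\mu^2}$. For $\lambda>e_0$, put $Z=\lambda+1+\kappa-a$. Direct substitution shows that

$$
\psi:=(\lambda-H_0)^{-1}1=\frac{Z+b+\mu u}{Z^2-b^2-\mu^2u^2}>0 .
$$

For $q>0$, $\psi$ is an eigenfunction of $H_0+q\Pi$ with eigenvalue $\lambda$ when

$$
q\,\Big\langle\frac{Z+b}{Z^2-b^2-\mu^2u^2}\Big\rangle=1 . \tag{22}
$$

For $d=2,3$ and $\mu>0$, the average diverges as $\lambda\downarrow e_0$, and it vanishes as $\lambda\to\infty$. So Eq. (22) has a solution. A rank-one perturbation creates at most one eigenvalue above $e_0$, so this solution is the top of the spectrum.

Take $q=\kappa>0$. Since $\langle\psi,K_c\psi\rangle\ge0$, the full operator satisfies $\lambda(\mu\mathbf n)>e_0$. We now use three standard results [16].

- By Weyl's theorem, $\lambda(\mu\mathbf n)$ is an isolated eigenvalue, because $\kappa\Pi+K_c$ is compact.
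- By the Perron–Frobenius theorem it is simple, because $\kappa\Pi$ makes the semigroup positivity improving.
- By analytic perturbation theory, it is analytic in $(\mu,\kappa)$.

Second-order perturbation theory gives $\partial_\mu^2\lambda>0$, because $u$ times the eigenfunction is not proportional to the eigenfunction.

On a shrinking cap, the compressions of $P$ and of compact operators tend to zero in norm. Hence $\Lambda=a-1-\kappa<0$, and the infimum in Eq. (5) is attained. The minimizer solves $\mu\,\partial_\mu\lambda-\lambda=0$, whose $\mu$-derivative $\mu\,\partial_\mu^2\lambda$ is positive. The implicit function theorem shows that the minimizer, and with it $v_B$, is analytic in $\kappa$. ∎

### 5. Size of a discontinuity

A traveling wave $f(z,s)$ with $z=\mathbf x\cdot\mathbf n-wt$ and $0\le f\le1$ satisfies $|(\mathbf v\cdot\mathbf n-w)\,\partial_zf|\le\Gamma_++\kappa$. Therefore

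$$
|\phi(z)-\phi(z')|\le\Big\langle\min\Big\{1,\ \frac{(\Gamma_++\kappa)\,|z-z'|}{|\mathbf v\cdot\mathbf n-w|}\Big\}\Big\rangle .
$$

By dominated convergence, the right-hand side tends to $m\{\mathbf v\cdot\mathbf n=w\}$ as $z'\to z$.

## Appendix D: Proof of Theorem 3 and exact solutions

### 1. The functions $\mathcal V_d$

Let $\eta_d(y)$ be the top of the spectrum of $\Pi-1+yu$ on the unit sphere. Equation (22) with $b=0$ becomes $\langle(1+\eta_d-yu)^{-1}\rangle=1$, whose solutions are

$$
\eta_1=\sqrt{\tfrac14+y^2}-\tfrac12,\qquad\eta_2=\sqrt{1+y^2}-1,\qquad\eta_3=y\coth y-1 .
$$

Minimizing over $y$ shows that the functions in Eqs. (6) and (8) are $\mathcal V_d(x)=\inf_{y>0}[x+\eta_d(y)]/y$.

We have $\eta_d(y)\le y^2/d$. The trial space spanned by $1$ and $u$ gives $\eta_d(y)\ge\eta_1(y/\sqrt d)$. Consequently,

$$
\mathcal V_d(x)^2\le\frac{4x}{d}\ \ \text{for all }x>0,\qquad\mathcal V_d(x)^2\ge\frac{4x(1-x)}{d}\ \ \text{for }x\le\tfrac12 . \tag{23}
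$$

### 2. Upper bound

By isotropy, $L=K-\Gamma$ commutes with $\Pi$. The semigroup $e^{tL}$ preserves positivity and bounded functions are dense. The top of the spectrum of $L$ is therefore the growth rate of $\langle1,e^{tL}1\rangle$, and it belongs to the isotropic sector. Thus it equals $\lambda_L$ for every $\kappa$, and $\Delta\ge0$. The form bound $K\le3\Gamma$ gives $\lambda_L\le2\Gamma_+$.

By the definition of $\Delta$, we have $L\le\lambda_L+\Delta(\Pi-1)$. With $\Theta=\kappa+\Delta$,

$$
H(\mu\mathbf n)\le\lambda_L+\Theta(\Pi-1)+\mu|\mathbf v|u .
$$

The right-hand side acts separately at each energy, and $\eta_d$ is increasing. Hence $\lambda(\mu\mathbf n)\le\lambda_L+\Theta\,\eta_d(\mu v_+/\Theta)$. Equation (5) gives the upper bound in Eq. (9). If $\Theta=0$, that bound is simply $v_B\le v_+$.

### 3. Lower bound

Let $\psi(E)$ be real and normalized, with $\ell=\langle\psi,L\psi\rangle>0$. Put $\Gamma_\psi=\langle\psi,\Gamma\psi\rangle$ and $\Theta=\kappa+\ell+2\Gamma_\psi$. Take $g=\psi(E)\,\xi(\mathbf u)$ with $\xi$ real, $\|\xi\|=1$ and $\langle\xi,u\xi\rangle\ge0$.

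The isotropic part of $g$ contributes $\ell\langle\xi\rangle^2$ to $\langle g,H(0)g\rangle$. Since $L\ge-2\Gamma$, the remaining part contributes at least $-(\kappa+2\Gamma_\psi)(1-\langle\xi\rangle^2)$. Therefore

$$
\langle g,H(\mu\mathbf n)g\rangle\ge\ell+\big\langle\xi,[\Theta(\Pi-1)+\mu v_-u]\,\xi\big\rangle .
$$

The maximizer of the right-hand side has $\langle\xi,u\xi\rangle\ge0$. It gives $\lambda(\mu\mathbf n)\ge\ell+\Theta\,\eta_d(\mu v_-/\Theta)$, and hence $v_B\ge v_-\mathcal V_d(\ell/\Theta)$.

The choice $\psi=1$ has $\ell=2$ and $\Gamma_\psi=1$, which is the first lower bound in Eq. (9). Letting $\ell\to\lambda_L$ and using $\Gamma_\psi\le\Gamma_+$ gives the second. For Eq. (11), $\mathcal V_3(1/2)$ is read from Eq. (8) at $\sinh y=\sqrt2\,y$, that is, $y\approx1.49$.

### 4. Diffusion bound

In our units $D_{\rm el}=v_+^2/(d\kappa)$. The first inequality in Eq. (23) gives $v_B^2\le4D_{\rm el}\lambda_L$.

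For the other direction, $\lambda_L\le2\Gamma_+$ implies that $x=\lambda_L/(\kappa+\lambda_L+2\Gamma_+)$ is at most $1/2$, and

$$
x(1-x)\ge\lambda_L\,\frac{\kappa+2\Gamma_+}{(\kappa+4\Gamma_+)^2}\ge\frac{\lambda_L}{\kappa+8\Gamma_+}.
$$

Together with Eqs. (9) and (23), this proves Eq. (10). ∎

### 5. Solvable kernels

For the kernel (3), $H(\mu\mathbf n)=2+(3+\kappa-\gamma)(\Pi-1)+\mu v_{\rm F}u$. This gives Eq. (12).

For $K=P+2\Pi$, set $v_{\rm F}=1$ and use Eq. (22) with $a=0$, $b=1$ and $q=2+\kappa$. With $A=\lambda+\kappa$ and $z^2=\mu^2/[A(A+2)]$, it becomes

$$
A=(2+\kappa)\,\big\langle(1-z^2u^2)^{-1}\big\rangle=(2+\kappa)\,I_d(z).
$$

As $z$ runs over $(0,1)$, $\mu=z\sqrt{A(A+2)}$ runs over $(0,\infty)$. Minimizing $\lambda/\mu$ gives Eq. (13).

For $d=2$ and $\kappa=0$, we have $z^2=1-4/A^2$, so

$$
\Big(\frac\lambda\mu\Big)^2=\frac{A^3}{(A+2)^2(A-2)},\qquad A>2 .
$$

The logarithmic derivative is $2(A-6)/[A(A^2-4)]$. The minimum is at $A=6$, where the value is $27/32$.
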